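# A short proof of the Kogure–Kurahashi theorem on partially conservative sentences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kogure and Kurahashi answered a question of Guaspari by showing that, for every admissible pair $(\Gamma,\Theta)$, some sentence is essentially $\Theta$ and exactly hereditarily $\Gamma$-conservative. We give a short, self-contained proof of the full theorem. The basic witnesses are negated reflection principles, cut off at the halting time of a program, and the proof needs just one Löb-style diagonal argument. The same argument settles the two problems left open in their paper.

## 1. The theorem

### Definitions and statement

A *theory* is a consistent r.e. extension of $\mathsf{PA}$ in the language of arithmetic. Subtheories are always assumed to contain $\mathsf{PA}$. The *formula classes* are

$$\Delta_n(\mathsf{PA})\ \subset\ \Sigma_n,\ \Pi_n\ \subset\ \Sigma_n\wedge\Pi_n\ \subset\ \mathcal B_n\ \subset\ \Delta_{n+1}(\mathsf{PA})\qquad(n\ge1).$$

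Here $\mathcal B_n$ consists of the Boolean combinations of $\Sigma_n$ formulas. A formula is $\Delta_n(V)$ if it is $V$-equivalent both to a $\Sigma_n$ formula and to a $\Pi_n$ formula. Classes are taken up to $\mathsf{PA}$-equivalence.

A sentence is *essentially $\Theta$* over $T$ if it lies in $\Theta$ and is not $T$-equivalent to a member of any formula class $\Theta'\not\supseteq\Theta$.

There are six conservativity notions $\Gamma$ of *level* $n$, each with an associated class $\Gamma^*$:

| $\Gamma$ | $\Delta_n$ | $\Sigma_n{\downarrow}\Pi_n$ | $\Sigma_n$ | $\Pi_n$ | $\Sigma_n\wedge\Pi_n$ | $\mathcal B_n$ |
|---|---|---|---|---|---|---|
| $\Gamma^*$ | $\Sigma_n$ | $\Sigma_n\wedge\Pi_n$ | $\Pi_n$ | $\Sigma_n$ | $\mathcal B_n$ | $\Delta_{n+1}(\mathsf{PA})$ |

The *$\Gamma$-tests* over $V$ are:

- for $\Delta_n$, the $\Delta_n(V)$ sentences;
- for $\Sigma_n{\downarrow}\Pi_n$, the sentences $a\wedge b$ with $a\in\Sigma_n$ and $b\in\Pi_n$;
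- in the other four cases, the $\Gamma$ sentences.

A sentence $\varphi$ is *$\Gamma$-conservative* over $V$ if $V$ proves every $\Gamma$-test that $V+\varphi$ proves. The exception is $\Sigma_n{\downarrow}\Pi_n$, where $V$ is only required to prove $a\vee b$. The sentence is *hereditarily* $\Gamma$-conservative over $T$ if it is $\Gamma$-conservative over every subtheory of $T$.

It is *exactly* hereditarily $\Gamma$-conservative if, in addition:

- for $\Delta_n$: $\mathsf{PA}+\varphi\vdash a\wedge b$ for some $a\in\Sigma_n$, $b\in\Pi_n$ with $T\nvdash a\vee b$;
- for $\Sigma_n{\downarrow}\Pi_n$: $\mathsf{PA}+\varphi\vdash a\wedge b$ for some $a\in\Sigma_n$, $b\in\Pi_n$ with $T\nvdash a$ and $T\nvdash b$;
- in the other four cases: every formula class $\Theta\not\subseteq\Gamma$ contains a sentence provable in $\mathsf{PA}+\varphi$ but not in $T$.

These are the notions of [KK], including its strengthened form of exactness for $\Delta_n$.

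**Theorem 1** (Kogure–Kurahashi [KK, Theorem 10.3]). *Let $T$ be a theory, $\Gamma$ a notion of level $n$, and $\Theta\supseteq\Gamma^*$ a formula class. Suppose that $(\Gamma,\Theta)$ is neither $(\Sigma_n,\Sigma_n\wedge\Pi_n)$ nor $(\Pi_n,\Sigma_n\wedge\Pi_n)$. Then some sentence is essentially $\Theta$ and exactly hereditarily $\Gamma$-conservative over $T$.*

### Previous work

Guaspari [G, Theorem 2.6] proved the cases in which $\Gamma$ and $\Theta$ are $\Sigma$ or $\Pi$ classes, and asked about combinations involving $\Delta$ [G, p. 62]. Hájek [H, Theorem 2] constructed $\mathcal B_n$-conservative $\Delta_{n+1}(\mathsf{PA})$ sentences.

The only proof of the full theorem that I know is the one in [KK]. It passes through results on pairs of theories (Theorems 4.4–4.6, 5.11, 6.4, 7.3 and 8.2 there) and uses theorems of Bennet and Mostowski.

Even when specialized to one theory, that proof needs four different Rosser-style fixed points, for $\Sigma_n$, $\Pi_n$, $\mathcal B_n$ and $\Delta_n$. Each uses a proof predicate relativized to partial truth, and each must be shown to be unprovable and conservative. The fixed point for $\Delta_n$, the case at the heart of Guaspari's question, nests two witness comparisons and depends on a previously constructed conservative sentence.

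### What is new

Lemma 3 below replaces all four constructions. Its sentences are defined without self-reference and without relativized proof predicates. One diagonal argument proves all their conservation properties, and unprovability follows from the undecidability of the halting problem.

The main new observation is that the resulting $\Sigma_n$ sentence $\sigma$ and $\Pi_n$ sentence $\pi$ can be chosen so that

$$\sigma\wedge\pi\ \text{ is hereditarily }\Delta_n\text{-conservative, while }\ \sigma\vee\pi\ \text{ is unprovable.}$$

The cases $\Delta_n$ and $\Sigma_n\wedge\Pi_n$ follow at once. The lemma also answers Problems 6.5 and 6.8 of [KK], which concern two theories (Section 5).

Several ideas are borrowed. The diagonal argument adapts Löb's [L], in the tradition of Kreisel's theorem that $\neg\mathrm{Con}_T$ is $\Pi_1$-conservative and its extensions to reflection principles (see [KL] and [KOSV, Proposition 3.6]). For $\sigma$ and $\pi$ separately, the existence of sentences obeying the dichotomy of Lemma 3 is due to Guaspari [G, Lemma 2.10]. The treatment of $\Sigma_n{\downarrow}\Pi_n$ and the final passage from $\Gamma^*$ to $\Theta$ follow [KK], who credit the latter idea to Guaspari. All these steps are proved below; no result on partial conservativity is assumed.

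## 2. Standard tools

We use the undecidability of the halting problem and the following textbook facts [HP].

- $\mathsf{PA}$ proves all true $\Sigma_1$ sentences. Over $\mathsf{PA}$, the classes $\Sigma_n$ and $\Pi_n$ are closed under $\wedge$, $\vee$ and bounded quantification.
- Each $K\in\{\Sigma_n,\Pi_n,\mathcal B_n\}$ has a truth definition: $\mathsf{PA}\vdash\mathrm{Tr}_K(\ulcorner\xi\urcorner)\leftrightarrow\xi$ for all $K$ sentences $\xi$. The formula $\mathrm{Tr}_K$ is $\Sigma_n$, $\Pi_n$ and $\Delta_{n+1}(\mathsf{PA})$, respectively. For $\mathcal B_n$, it says that each clause of the conjunctive normal form has a true $\Sigma_n$ or $\Pi_n$ disjunct.
- (Simultaneous diagonal lemma.) Let $K,L$ be among these three classes, and let $F(u,v)\in K$ and $F'(u,v)\in L$. Then there are sentences $\lambda\in K$ and $\lambda'\in L$ that are $\mathsf{PA}$-equivalent to $F(\ulcorner\lambda\urcorner,\ulcorner\lambda'\urcorner)$ and $F'(\ulcorner\lambda\urcorner,\ulcorner\lambda'\urcorner)$, respectively.

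Whenever we use the Gödel number of a $K$ sentence, that sentence is taken to be literally in $K$.

We also need the usual reduction property, in the following form.

**Lemma 2.** *From sentences $a\in\Sigma_n$ and $b\in\Pi_n$ one can compute sentences $a'\in\Sigma_n$ and $b'\in\Pi_n$ such that $\mathsf{PA}$ proves*

$$a\wedge b\to a',\qquad a'\to b',\qquad b'\to a\vee b.$$

*Proof.* Write $a$ as $\exists x\,A(x)$ and $b$ as $\forall y\,B(y)$, with $A\in\Pi_{n-1}$ and $B\in\Sigma_{n-1}$. Put

$$a':=\exists x\,\bigl(A(x)\wedge\forall y<x\,B(y)\bigr),\qquad b':=\forall y\,\bigl(B(y)\vee\exists x\le y\,A(x)\bigr).$$

The first and third implications are immediate. The second holds because $y<x$ or $x\le y$. ∎

## 3. Truncated reflection

**Lemma 3.** *Fix a theory $T$ and $n\ge1$. From a program $e$ one can compute sentences $\sigma\in\Sigma_n$, $\pi\in\Pi_n$ and $\beta\in\Delta_{n+1}(\mathsf{PA})$ with the following properties.*

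*(a) If $e$ halts, then $T$ refutes $\sigma$, $\pi$ and $\beta$.*

*(b) If $e$ does not halt, then, hereditarily over $T$:*

- *$\sigma$ is $\Pi_n$-conservative;*
- *$\pi$ is $\Sigma_n$-conservative;*
- *$\beta$ is $\mathcal B_n$-conservative;*
- *$\sigma\wedge\pi$ is $\Delta_n$-conservative.*

*Proof.* **The sentences.** Let $h(y)$ be a $\Delta_1(\mathsf{PA})$ formula saying that $e$ halts at step $y$. Put $H:=\exists y\,h(y)$ and $S:=T+H$. We do not need $S$ to be consistent.

Let $\mathrm{Prf}_S(x,p)$ be a usual $\Delta_1(\mathsf{PA})$ proof predicate for $S$, provably implying $x\le p$. Define

$$\Box x:=\exists p\,\bigl(\mathrm{Prf}_S(x,p)\wedge\forall y\le p\,\neg h(y)\bigr),$$

which says that $x$ is proved in $S$ before $e$ halts. We write $\Box\xi$ for $\Box\ulcorner\xi\urcorner$. For $K\in\{\Sigma_n,\Pi_n,\mathcal B_n\}$, let

$$R_K:=\forall x\,\bigl(x\text{ is a }K\text{ sentence}\wedge\Box x\to\mathrm{Tr}_K(x)\bigr).$$

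The three sentences are

$$\sigma:=\neg R_{\Pi_n},\qquad \pi:=\neg(H\wedge R_{\Sigma_n}),\qquad \beta:=\neg(H\wedge R_{\mathcal B_n}).$$

**Complexity.** As written, $R_{\Pi_n}$ is $\Pi_n$ and $H\wedge R_{\mathcal B_n}$ is $\Pi_{n+1}$.

Provably in $\mathsf{PA}$, if $h(y)$ holds, then the quantifiers over $x$ and $p$ can be bounded by $y$. Let $R_K(y)$ be this bounded version of $R_K$. Then $H\wedge R_K$ is equivalent to $\exists y\,(h(y)\wedge R_K(y))$. This is $\Sigma_n$ for $K=\Sigma_n$, and $\Sigma_{n+1}$ for $K=\mathcal B_n$. So $\sigma,\pi,\beta$ have the stated complexity.

Since $S\vdash H$, the same bound shows that $\Box x$ is $\Delta_1(S)$.

**Proof of (a).** Suppose $e$ halts at step $t$. Then $\mathsf{PA}\vdash h(\bar t)$, so $S$ and $T$ have the same theorems. Each $R_K(\bar t)$ is $\mathsf{PA}$-equivalent to a finite conjunction of these theorems. Hence $T\vdash H\wedge R_K$ for each $K$.

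**Proof of (b).** Since $e$ does not halt, $\Sigma_1$-completeness gives

$$S\vdash\xi\quad\Longrightarrow\quad\mathsf{PA}\vdash\Box\xi.\tag{1}$$

Write $\varphi_{\Pi_n},\varphi_{\Sigma_n},\varphi_{\mathcal B_n}$ for $\sigma,\pi,\beta$, so that $\neg R_K$ implies $\varphi_K$. Let $K,L$ be among the three classes, and let $V$ be a subtheory of $T$. Suppose that sentences $\gamma\in K$ and $\gamma'\in L$ satisfy

$$V\vdash\gamma\leftrightarrow\gamma'\qquad\text{and}\qquad V+\varphi_K+\varphi_L\vdash\gamma.$$

We show that $V\vdash\gamma$. Taking $K=L$ then gives the first three assertions of (b), and taking $(K,L)=(\Sigma_n,\Pi_n)$ gives the fourth.

For all sentences $\xi\in K$ and $\xi'\in L$,

$$V\vdash(\Box\xi\wedge\Box\xi')\to(\xi\vee\xi'\vee\gamma).\tag{2}$$

Indeed, if $\Box\xi$ and $\Box\xi'$ hold while $\xi$ and $\xi'$ are false, then $R_K$ and $R_L$ both fail. So $\varphi_K$ and $\varphi_L$ hold, and hence so does $\gamma$.

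Because $\Box$ is $\Delta_1(S)$ and $S\vdash\gamma\leftrightarrow\gamma'$, the formula $(\Box u\wedge\Box v)\to\gamma$ is $S$-equivalent both to a $K$ formula and to an $L$ formula. The diagonal lemma therefore gives $\lambda\in K$ and $\lambda'\in L$, each $S$-equivalent to

$$(\Box\lambda\wedge\Box\lambda')\to\gamma.\tag{3}$$

Reason in $S$ and assume $\Box\lambda\wedge\Box\lambda'$. By (2), one of $\lambda,\lambda',\gamma$ holds, and under our assumption each of them gives $\gamma$.

Thus $S$ proves (3), and so it proves $\lambda$ and $\lambda'$. By (1) it proves $\Box\lambda\wedge\Box\lambda'$, and hence $\gamma$ and $\gamma'$. By (1) again, $\mathsf{PA}\vdash\Box\gamma\wedge\Box\gamma'$. Now (2), applied to $\gamma$ and $\gamma'$, gives $V\vdash\gamma$. ∎

## 4. Proof of Theorem 1

Call a sentence a *$\Gamma$-witness* over $T$ if it lies in $\Gamma^*$ and is exactly hereditarily $\Gamma$-conservative over $T$.

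Three facts are immediate from the definitions. Hereditary conservativity is preserved when a sentence is weakened over $\mathsf{PA}$. The exactness condition is preserved when it is strengthened. If $\varphi$ is $\Gamma$-conservative over $T$, then $T+\varphi$ is consistent.

### Step 1. Witnesses exist for every $\Gamma$ over every theory $T$

By Lemma 3(a), the r.e. set of programs $e$ for which $T\vdash\sigma\vee\pi\vee\beta$ contains only non-halting programs. The set of all non-halting programs is not r.e. We may therefore fix a non-halting $e$ with

$$T\nvdash\sigma\vee\pi\vee\beta.$$

Lemma 3(b) applies to this $e$.

**The cases $\Sigma_n$, $\Pi_n$, $\mathcal B_n$, $\Sigma_n\wedge\Pi_n$.** Take $\pi$, $\sigma$, $\beta$, $\sigma\vee\pi$, respectively. The last sentence weakens both $\pi$ and $\sigma$, so it is hereditarily conservative for both $\Sigma_n$ and $\Pi_n$, and hence for $\Sigma_n\wedge\Pi_n$.

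In these four cases, every formula class not contained in $\Gamma$ contains $\Gamma^*$. So the chosen sentence is itself the unprovable consequence required for exactness.

**The case $\Delta_n$.** Apply Lemma 2 to $\sigma,\pi$ and take $\sigma'$. It weakens $\sigma\wedge\pi$, so it is hereditarily $\Delta_n$-conservative. Moreover $\mathsf{PA}+\sigma'\vdash\sigma'\wedge\pi'$, while $\sigma'\vee\pi'$ implies $\sigma\vee\pi$ and so is unprovable in $T$.

**The case $\Sigma_n{\downarrow}\Pi_n$.** By the case already proved, there is a $\Sigma_n$-witness $\tau\in\Pi_n$ over $T+\sigma$. Take $\sigma\wedge\tau$. Neither conjunct is provable in $T$, which gives exactness.

Let $V$ be a subtheory of $T$, and suppose $V+\sigma+\tau\vdash a\wedge b$ with $a\in\Sigma_n$ and $b\in\Pi_n$. Take $a',b'$ from Lemma 2. Conservativity of $\tau$ gives $V+\sigma\vdash a'$, so $V+\sigma\vdash b'$. Conservativity of $\sigma$ then gives $V\vdash b'$, so $V\vdash a\vee b$.

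### Step 2. A $\Lambda$-witness is essentially $\Lambda^*$, unless $\Lambda$ is some $\Delta_m$

Let $\psi$ be a $\Lambda$-witness over a theory $W$. Suppose $W\vdash\psi\leftrightarrow\chi$, where $\chi$ lies in a formula class not containing $\Lambda^*$.

If $\Lambda$ is $\Sigma_m$, $\Pi_m$, $\Sigma_m\wedge\Pi_m$ or $\mathcal B_m$, then $\chi\in\Lambda$. Conservativity gives $W\vdash\chi$, so $W\vdash\psi$. This contradicts exactness.

If $\Lambda=\Sigma_m{\downarrow}\Pi_m$, then $\chi$ lies in one of $\Sigma_m$ and $\Pi_m$. By exactness, $\mathsf{PA}+\psi$ proves a sentence $\eta$ of the other class with $W\nvdash\eta$. Conservativity gives $W\vdash\chi\vee\eta$. But $W\vdash\chi\to\eta$, so $W\vdash\eta$, a contradiction.

### Step 3. Arbitrary $\Theta$

Let $(\Gamma,\Theta)$ be as in the theorem. By the table, $\Theta=\Lambda^*$ for a unique notion $\Lambda$ outside the $\Delta$ column, and its level $m$ is at least $n$. If $\Lambda=\Gamma$, Steps 1 and 2 finish the proof.

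Otherwise, take a $\Gamma$-witness $\varphi$ over $T$ and a $\Lambda$-witness $\psi$ over $T+\varphi$. We show that $\rho:=\varphi\wedge\psi$ is as required.

The sentence $\rho$ lies in $\Theta$, since $\Theta$ is closed under conjunction. Over $T+\varphi$ it is equivalent to $\psi$. By Step 2 it is therefore essentially $\Theta$ over $T+\varphi$, and hence over $T$. It inherits the exactness condition from $\varphi$.

For conservativity, let $V$ be a subtheory of $T$, and let $\gamma$ be a $\Gamma$-test over $V$ with $V+\varphi+\psi\vdash\gamma$. By the choice of $\varphi$, it suffices to show that $V+\varphi\vdash\gamma$. This follows from the $\Lambda$-conservativity of $\psi$ over $V+\varphi$:

- If $n<m$ or $\Gamma=\Delta_m$, then $\gamma$ is $\Delta_m(V)$. Every notion of level $m$ implies $\Delta_m$-conservativity, directly from the definitions.
- Otherwise $n=m$ and $\Gamma^*\subsetneq\Theta$. Because of the two excluded pairs, either $\Lambda=\mathcal B_m$, or $\Lambda=\Sigma_m\wedge\Pi_m$ and $\Gamma\in\{\Sigma_m,\Pi_m,\Sigma_m{\downarrow}\Pi_m\}$. In both cases $\gamma\in\Lambda$.

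This proves Theorem 1. ∎

## 5. A by-product for two theories

This section is not needed for Theorem 1. Write $\mathrm{Th}_{\Pi_n}(T)$ for the set of $\Pi_n$ theorems of $T$.

**Theorem 4.** *Let $T$ and $U$ be theories, and consider $T+\mathrm{Th}_{\Pi_n}(U)$ and $U+\mathrm{Th}_{\Pi_n}(T)$.*

*(a) If at least one of them is consistent, then some $\Sigma_n$ sentence $\varphi$ is hereditarily $\Delta_n$-conservative over both $T$ and $U$, and provable in neither.*

*(b) If both are consistent, then $\varphi$ can also be made simultaneously exact: $\mathsf{PA}+\varphi$ proves a $\Pi_n$ sentence $\psi$ such that neither $T$ nor $U$ proves $\varphi\vee\psi$.*

Kogure and Kurahashi showed that these hypotheses are necessary for the existence of a simultaneously non-trivial, respectively exact, hereditarily $\Delta_n$-conservative sentence of any complexity [KK, Theorems 6.7 and 6.4(2)]. So Theorem 4 supplies the characterizations requested in their Problems 6.8 and 6.5.

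*Proof.* Given $e$, apply Lemma 3 to $T$, and then Lemma 2 to $\sigma,\pi$. Call the resulting sentences $\sigma'_T,\pi'_T$. Obtain $\sigma'_U,\pi'_U$ from $U$ in the same way. Put

$$\varphi_e:=\sigma'_T\vee\sigma'_U,\qquad\psi_e:=\pi'_T\vee\pi'_U.$$

Then $\mathsf{PA}\vdash\varphi_e\to\psi_e$. If $e$ does not halt, Lemma 3(b) and weakening show that $\varphi_e$ is hereditarily $\Delta_n$-conservative over both theories.

Suppose $e$ halts. Then $T$ refutes $\sigma'_T$ and $\pi'_T$, and $U$ refutes $\sigma'_U$ and $\pi'_U$. Consequently:

- If $T\vdash\psi_e$, then $T\vdash\pi'_U$, so $U+\mathrm{Th}_{\Pi_n}(T)$ is inconsistent.
- If $T\vdash\varphi_e$, then the previous item applies and also $T\vdash\sigma'_U$. So $T+\mathrm{Th}_{\Pi_n}(U)$ is inconsistent as well.

The same holds with $T$ and $U$ interchanged.

Under the hypothesis of (a), the r.e. set $\{e: T\vdash\varphi_e\text{ or }U\vdash\varphi_e\}$ therefore contains no halting program. Under the hypothesis of (b), the same is true with $\psi_e$ in place of $\varphi_e$. In either case, choose a non-halting $e$ outside the set, and take $\varphi=\varphi_e$ and $\psi=\psi_e$. ∎
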